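\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Twisted polynomials and the stable norm]{Twisted Alexander polynomials, hyperbolic volume and the stable norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the unit torus, the Alexander polynomials of a hyperbolic three-manifold twisted by the $n$-dimensional symmetric powers of the holonomy grow like $\exp(n^2\vol/4\pi)$. We find the optimal range of this asymptotic formula. It holds as long as the logarithm of the modulus of the variable has norm at most $n/2-1$, for the dual of the stable norm, and the factor $1/2$ cannot be increased in any direction. We also compute the limit on an open set of directions and sizes beyond this range, where the volume is corrected by explicit terms coming from cusps and closed geodesics.
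\end{abstract}
\maketitle

\section{Introduction}

M\"uller \cite{Mu} recovered the volume of a closed hyperbolic three-manifold from its Reidemeister torsions with coefficients in $\rho_n=\Sym^{n-1}\circ\rho$, where $\rho$ is a lift of the holonomy to $\mathrm{SL}_2(\CC)$. Menal-Ferrer and Porti \cite{MP} treated cusped manifolds, and Goda \cite{Go} expressed their result through the twisted Alexander polynomials $\Delta_n$ at $t=1$. B\'enard, Dubois, Heusener and Porti \cite[Theorem~1.6]{BDHP} then proved, under two assumptions on the cusps, that
\begin{equation}\label{eq:old}
\lim_{n\to\infty}\frac{\log|\Delta_n(\zeta)|}{n^2}=\frac{\vol(M)}{4\pi}
\end{equation}
uniformly for $\zeta$ in the unit torus. Here we determine how far $\zeta$ may move from that torus, and we study what replaces \eqref{eq:old} further away.

The answer is easiest to state for a closed manifold and one variable. We normalize $\Delta_n$ by $|\Delta_n(1/\zeta)|=|\Delta_n(\zeta)|$, and write $\ell(\gamma)$ for the length of a closed geodesic $\gamma$.

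\begin{theorem}\label{thm:closed}
Let $M$ be closed, let $\alpha\colon\pi_1(M)\twoheadrightarrow\ZZ$, and set $\kappa=\inf_\gamma\ell(\gamma)/|\alpha(\gamma)|$. Then
\[
\log|\Delta_n(\zeta)|=\frac{n^2}{4\pi}\vol(M)+O(n)\qquad\text{uniformly for }\ \big|\log|\zeta|\big|\le\Big(\frac n2-1\Big)\kappa .
\]
This range is optimal:
\[
\lim_{n\to\infty,\ n\text{ odd}}\ \frac1n\min\big\{\big|\log|\lambda|\big| : \Delta_n(\lambda)=0\big\}=\frac\kappa2 .
\]
\end{theorem}

This is a special case of Theorem~\ref{thm:main}. From now on $M$ is an oriented complete hyperbolic three-manifold of finite volume, closed or not, $\rho$ is any lift of its holonomy, and $n\ge2$. We fix an epimorphism $\alpha\colon\pi_1(M)\twoheadrightarrow\ZZ^r$ with $r\ge1$.

\begin{assumption}\label{ass}
The map $\alpha$ is nontrivial on each peripheral subgroup.
\end{assumption}

This always holds for the maximal free abelian quotient. Let $H\subset H^1(M;\RR)$ be the span of the components of $\alpha$, with integer lattice $H_\ZZ$ and complexification $H_\CC$. We use logarithmic variables: for $w\in H_\CC$, $\Delta_n(w)$ is the symmetrically normalized inverse torsion of $e^w\otimes\rho_n$ (see Section~\ref{sec:torsion}). For $x\in H$ put
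\[
\|x\|=\sup_\gamma\frac{|x(\gamma)|}{\ell(\gamma)}\in[0,\infty].
\]
This is the dual of the stable norm. It is finite exactly on the subspace $H_0$ of classes that vanish on the cusps.

In general $\Delta_n$ has zeros caused by the cusps, even on the unit torus, so we need some notation to avoid them. A \emph{piece} $U$ is a closed horospherical cusp neighborhood, or an embedded closed tube around a simple closed geodesic $\gamma_U$ with $\alpha(\gamma_U)\ne0$. After a fixed conjugation, $\rho(\pi_1U)\subset\{\pm e^{\zeta X}:\zeta\in\CC\}$, with $X=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ for a cusp and $X=\operatorname{diag}(\frac12,-\frac12)$ for a tube. Then $\partial U=\CC/\Lambda_U$, where $\Lambda_U$ consists of those $\lambda$ for which $\epsilon_U(\lambda)e^{\lambda X}\in\rho(\pi_1U)$ for some sign $\epsilon_U(\lambda)$. On $\Lambda_U$ write $w(\lambda)=a_U(w)\lambda+b_U(w)\bar\lambda$, and set
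\[
L_{U,n}=\{\mu\in\CC: e^{\bar\mu\lambda-\mu\bar\lambda}=\epsilon_U(\lambda)^{n-1}\ \text{for all }\lambda\in\Lambda_U\}.
\]
This is a coset of a lattice and depends only on the parity of $n$. We call $w$ a \emph{resonance} of $U$ if $b_U(w)\in L_{U,n}$.

A \emph{system} $\cU$ is a finite family of disjoint pieces that includes one piece for each cusp. Let $\delta_{\cU,n}(w)$ be the minimum of $1$ and of the numbers $\operatorname{dist}(b_U(w),L_{U,n})$, $U\in\cU$. We write $\delta_n$ when there are no tubes, so that $\delta_n=1$ for closed $M$. For $\re w\in H_0$, $\delta_n(w)=0$ means that $e^w\epsilon_U^{n-1}$ is trivial on some cusp $U$.

Our main result is the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item If $\|\re w\|<(n-1)/2$ and $\delta_n(w)>0$, then $\Delta_n(w)\ne0$.
\item There is $c>0$ such that
\[
\log|\Delta_n(w)|=\frac{n^2}{4\pi}\vol(M)+O(n)
\]
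uniformly for $\|\re w\|\le n/2-1$ and $\delta_n(w)\ge e^{-cn}$.
\item There is $c>0$ with the following property. If $1<\|x\|<\infty$, then for every large odd $n$ the function $\Delta_n$ has a zero $w$ with $\re w\in[0,n/2]\,x$ and $\delta_n(w)\ge c$.
\end{enumerate}
\end{theorem}

Remark~\ref{rem:old} explains how \eqref{eq:old} is recovered. We next leave the unit ball of $\|\cdot\|$, including in the directions of infinite norm. A form on a piece is called \emph{invariant} if it is preserved by the isometries $e^{\zeta X}$.

\begin{definition}
For a system $\cU$, let $\Omega_\cU\subset H$ be the set of classes represented by a smooth closed form $\omega$ that is invariant on each piece and satisfies $|\omega|<1$ outside the interiors of the pieces. A class is \emph{tame} if it lies in some $\Omega_\cU$.
\end{definition}

The set $\Omega_\cU$ is open, convex and symmetric, and it contains $0$. For a cusp $U$, let $E_U(x)$ be the squared $L^2$-norm of the harmonic representative of $x$ on $\partial U$; it depends only on $x$ and on the cusp shape. Let $\mathrm m_n(x)$ be the average of $\log|\Delta_n(\frac n2x+iy)|$ over $y\in H/2\pi H_\ZZ$. Thus $\mathrm m_n(0)$ is the logarithmic Mahler measure.

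\begin{theorem}\label{thm:tame}
Let $K\subset\Omega_\cU$ be compact, and put
\[
V(x)=\frac{\vol(M)}{4\pi}+\frac1{16\pi}\sum_{\text{cusps }U}E_U(x)+\frac18\sum_{\text{tubes }U}\frac{\big(|x(\gamma_U)|-\ell(\gamma_U)\big)_+^2}{\ell(\gamma_U)} .
\]
There is $c>0$ such that, uniformly for $x\in K$, $\re w=\frac n2x$ and $\delta_{\cU,n}(w)\ge e^{-cn}$,
\[
\log|\Delta_n(w)|=n^2V(x)+O(n)\qquad\text{and}\qquad \mathrm m_n(x)=n^2V(x)+O(n).
\]
\end{theorem}

Theorem~\ref{thm:fine} gives a version with exponentially small error.

A \emph{potential} for $x$ is a function $u\colon\HH^3\to\RR$ with $u(\gamma p)=u(p)+x(\gamma)$. Call a class of norm one \emph{periodic} if it has a potential whose local Lipschitz constant is less than $1$ off finitely many disjoint simple closed geodesics, each satisfying $|x(\gamma)|=\ell(\gamma)$. This is the case where the maximal stretch lamination of \cite{GK,DU} is a link; see Rudd \cite{Ru} for infinitely many examples. Periodic classes are tame (Lemma~\ref{lem:tame}), so Theorem~\ref{thm:tame} describes a full neighborhood of them, across the boundary of the unit ball.

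\begin{corollary}\label{cor:mahler}
If $\|x\|\le1$, then $\mathrm m_n(x)/n^2\to\vol(M)/4\pi$. If $\|x\|=\infty$, or if $1<\|x\|<\infty$ and $x/\|x\|$ is periodic, then $\liminf\mathrm m_n(x)/n^2>\vol(M)/4\pi$.
\end{corollary}

There is also a dynamical consequence. Let $M$ be the mapping torus of a pseudo-Anosov map $\phi$ of a closed surface, and let $\kappa$ be as in Theorem~\ref{thm:closed} for the class of the fibration. The tangent map of $\phi^*$ at $[\rho_n]$ on the $\mathrm{SL}_n(\CC)$-character variety has characteristic polynomial $\prod_{k=1}^{n-1}\Delta_{2k+1}$ \cite[Proposition~C.3]{BDHP}. By Theorem~\ref{thm:main}(a), its eigenvalues satisfy $|\log|\lambda||\ge\kappa$ for every $n$. This makes the hyperbolicity proved in \cite[Theorem~1.11]{BDHP} quantitative.

\begin{remark}
We do not prove Theorem~\ref{thm:main}(c) for even $n$; odd $n$ suffice to show that the range in (b) is optimal. Nor do we know whether $\mathrm m_n(x)/n^2$ converges outside the closure of the tame set, or whether periodicity can be dropped from Corollary~\ref{cor:mahler}. The quadratic expression $V$ cannot persist for all $x$, because the degree of $\Delta_n$ is $O(n)$.
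\end{remark}

\subsection*{Summary of the proof}
The twist $e^w$ is treated as a Witten deformation of the de Rham complex. The formula of Matsushima and Murakami \cite{MM} bounds the Hodge--de Rham operator from below wherever the deforming form is shorter than $(n-1)/2$. This plays the role of the nondegeneracy condition of Bismut, Ma and Zhang \cite{BMZ}. Inside the pieces that condition may fail, and we use Cartan's formula for an antiholomorphic Killing field instead. Together the two estimates confine the zeros of $\Delta_n$ near the resonances. An excision argument, in the manner of Bunke \cite{Bu}, counts them. The zeros determine $|\Delta_n|$ up to a constant, which is read off on the unit torus.

For optimality we consider the Fourier coefficients of $\log|\Delta_n|$, which are sums over closed geodesics in a homology class. We exclude cancellation in these sums by combining a zero entropy statement with the growth of linear recurrences.

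\subsection*{Organization of the paper}
Section~\ref{sec:torsion} treats unitary twists and Section~\ref{sec:vanish} proves Theorem~\ref{thm:main}(a). The zeros are located in Section~\ref{sec:zeros}. Section~\ref{sec:asym} contains the asymptotic formulas and Section~\ref{sec:opt} proves Theorem~\ref{thm:main}(c). The entropy statement is in Appendix~\ref{app}. Throughout, $j=(n-1)/2$.

\section{Reidemeister torsion and twisted Alexander polynomials}\label{sec:torsion}

In this section we collect the properties of $\Delta_n$ and its expression on the unit torus.

\subsection{The polynomial}
For every character $\chi$, the representation $\chi\otimes\rho_n$ is irreducible of dimension at least two, so it has no cohomology in degrees $0$ and $3$. Hence, locally in $\chi$ and in $\rho$, the cellular cochain complex is the sum of an acyclic complex and of a complex $C^1\to C^2$ whose terms have equal rank. The inverse torsion is the determinant of this map times a unit. It is therefore a Laurent polynomial in $\chi\in(\CC^*)^r$, continuous in $\rho$, that vanishes exactly where $\chi\otimes\rho_n$ is not acyclic.

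It divides a minor of size $O(n)$ of a matrix with entries of bounded degree, so its degree in each variable is $O(n)$. By duality \cite[Appendix~A]{BDHP} it is invariant under $\chi\mapsto\chi^{-1}$, up to a signed monomial. We center its Newton polytope and put $\chi=e^w$. This defines the entire function $\Delta_n(w)$, whose modulus is even and $2\pi iH_\ZZ$-periodic.

We shall use Mahler's inequality \cite{Ma}: if $P$ is a Laurent polynomial of degree $O(n)$ in a fixed number of variables, then on each torus $\{|t_k|=\text{const}\}$
\begin{equation}\label{eq:mahler}
0\le\max\log|P|-\operatorname{mean}\log|P|\le O(n).
\end{equation}

\subsection{Dehn fillings and unitary twists}
Closed geodesics are oriented. Let $z_\gamma$ be the eigenvalue of $\rho(\gamma)$ of modulus $e^{-\ell(\gamma)/2}$, and let $m(\gamma)$ be the multiplicity of $\gamma$. For $n\ge4$ and $w\in iH$ the product
\[
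R_n(w)=\prod_{\gamma\text{ primitive}}\big(1-e^{w(\gamma)}z_\gamma^{n+1}\big)
\]
converges, since there are $O(e^{2L})$ primitive closed geodesics of length at most $L$.

\begin{proposition}\label{prop:rec}
For $n\ge4$ and $w\in iH$,
\[
|\Delta_{n+2}(w)|\,|R_n(w)|=e^{(n+1)\vol(M)/\pi}\,|\Delta_n(w)|.
\]
\end{proposition}

\begin{proof}
For a closed manifold and any unitary character, this is \cite[Theorem~7.1]{BDHP} and the comment following it. For cusped $M$ we repeat the Dehn filling argument of \cite{MP,BDHP}, with a choice of slopes that needs only Assumption~\ref{ass}.

By continuity we may suppose that the order of $\chi=e^w$ is a power of $2$, and that it is at least $4$ on each cusp. Then $\chi\epsilon_U^{n-1}$ maps $\Lambda_U$ onto a cyclic group of even order. So each cusp has infinitely many slopes $s$ with $\chi(s)(-\epsilon_U(s))^{n-1}=1$. Let $M_s$ be the fillings along such slopes tending to infinity, and let $\rho^s\to\rho$ lift their holonomies on $\pi_1(M)$. As $\rho^s(s)=-\epsilon_U(s)\mathrm{Id}$, the representations $\chi\otimes\rho^s_n$ and $\chi\otimes\rho^s_{n+2}$ descend to $M_s$. There they are twists, by one unitary character $\chi'$, of the symmetric powers of one lift $\rho'$ of the holonomy.

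The filling solid tori are acyclic. By multiplicativity of torsion, the inverse torsion of $M$ has the modulus of that of $M_s$ times $\prod|\det(1-\chi'\rho'_n(\gamma))|$, the product being over the cores. When $n$ increases by $2$, the factor of a core is multiplied by
\[
e^{(n+1)\ell(\gamma)/2}\,\big|(1-\chi'(\gamma)z_\gamma^{n+1})(1-\overline{\chi'(\gamma)}z_\gamma^{n+1})\big|.
\]
This cancels the Euler factors of $\gamma^{\pm1}$ in the formula for $M_s$, up to a factor that tends to $1$. The other primitive geodesics of $M_s$ of bounded length converge to those of $M$, and at most $Ce^{2L}$ of them have length at most $L$, with $C$ independent of $s$ \cite[Proposition~6.3, Lemma~6.5]{BDHP}. Since $\vol(M_s)\to\vol(M)$, we can pass to the limit.
\end{proof}

Sum the logarithms over $n,n+2,\dots$ and pair $\gamma$ with $\gamma^{-1}$. For $w\in iH$ and $n\ge4$ we obtain
\begin{equation}\label{eq:unit}
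\log|\Delta_n(w)|=\frac{n^2}{4\pi}\vol(M)+C_{[n]}(w)-\sum_\gamma\frac{e^{w(\gamma)}}{m(\gamma)}\re\frac{z_\gamma^{n+1}}{1-z_\gamma^2},
\end{equation}
where $C_{[n]}(w)\in[-\infty,\infty)$ depends on $n$ only through its parity. The sum runs over all closed geodesics and is exponentially small in $n$. For untwisted torsions, formulas of this type appear in \cite{Pa}.

\section{Vanishing of cohomology}\label{sec:vanish}

Here we establish the lower bound used outside the pieces, and we construct tame classes.

Give the flat bundle of $\rho_n$ its standard Hermitian metric, obtained by translating an $\mathrm{SU}(2)$-invariant one. For a closed complex $1$-form $\eta$ representing $w$, put $d_\eta=d+\eta\wedge$ and $D_\eta=d_\eta+d_\eta^*$. The complex $d_\eta$ computes the cohomology of $e^w\otimes\rho_n$.

\begin{lemma}\label{lem:W}
On any hyperbolic three-manifold, every compactly supported form $\phi$ satisfies $\|D_\eta\phi\|\ge j\|\phi\|-\big\||\re\eta|\,\phi\big\|$.
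\end{lemma}

\begin{proof}
Pointwise, $D_\eta-D_{i\im\eta}$ is $|\re\eta|$ times an isometry. So we may suppose that $\eta$ is imaginary, in which case $d_\eta$ is locally conjugate to $d$ by a unitary function. The formula of \cite{MM}, recalled in \cite[Appendix~B]{BDHP}, gives $\|D_\eta\phi\|^2\ge((TT^*+T^*T)\phi,\phi)$. Here $T=\sum e^a\wedge J_a$, where $(e^a)$ is an orthonormal coframe and $J_1,J_2,J_3$ are the Hermitian spin $j$ matrices. From $[J_1,J_2]=iJ_3$ and its cyclic permutations we get $TT^*+T^*T=j(j+1)-\sum S_aJ_a$, where the $S_a$ are the spin matrices of the exterior algebra, of spin $0$ or $1$. By the Clebsch--Gordan formula, $\sum S_aJ_a\le j$. Hence $TT^*+T^*T\ge j^2$.
\end{proof}

For $x\in H_0$ and a base point $o$, the function
\begin{equation}\label{eq:pot}
u(p)=\inf_{\gamma\in\pi_1(M)}\big(\|x\|\,d(p,\gamma o)+x(\gamma)\big)
\end{equation}
is a finite, $\|x\|$-Lipschitz potential for $x$.

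\begin{lemma}\label{lem:tame}
\begin{enumerate}[(a)]
\item A class with $\|x\|<1$ has a compactly supported closed representative with $|\omega|<1$. In particular it is tame.
\item A periodic class is tame, with tubes around its distinguished geodesics.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the potential $u$ descends to each cusp. Let $t\ge0$ be the depth in the cusp and let $A>\max_{t=0}|u|$. Replacing $u$ by $\max(-A,\min(u,A-t/2))$ makes it constant for $t\ge4A$, and keeps its local Lipschitz constant below $1$ in the cusp. Smoothing proves (a).

For (b), use cylindrical coordinates about a distinguished geodesic, with $r$ the radius and $s$ the arclength, normalized so that $u=s$ on the axis. The Busemann function of the backward endpoint is $s+\log\cosh r$. Integrating along rays to that endpoint gives $u<s+\log\cosh r$ for $r>0$. On the boundary of a thin tube we therefore have
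\[
u<v:=s+\theta\log\cosh r-\varepsilon
\]
for some $0<\theta<1$ and $\varepsilon>0$. The form $dv$ is invariant, and $|dv|<1$ off the axis. Replace $u$ by $\min(u,v)$ in the tube. The new potential equals $v$ near the axis and has local Lipschitz constant less than $1$ off the axes. It remains to smooth it outside thinner tubes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemma~\ref{lem:tame}(a), choose $\eta$ with $\sup|\re\eta|<j$. Since $M$ is complete, Lemma~\ref{lem:W} shows that $D_\eta$ is invertible on $L^2$. So every compactly supported closed form is exact. The peripheral tori are acyclic, because $e^w\epsilon_U^{n-1}$ is nontrivial on each of them. Hence every cohomology class has a compactly supported representative, and the cohomology vanishes.
\end{proof}

\section{Zeros near tubes and cusps}\label{sec:zeros}

The aim of this section is to locate and count the zeros of $\Delta_n$ above $\frac n2\Omega_\cU$.

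For a tube $U$, write $\rho(\gamma_U)=e^{\lambda_UX}$ with $\re\lambda_U=\ell(\gamma_U)$. Then $\Lambda_U=\ZZ\lambda_U+2\pi i\ZZ$, $\epsilon_U(2\pi i)=-1$, and $a_U(w)=b_U(w)=w(\gamma_U)/2\ell(\gamma_U)$. It follows that the resonances are given by
\[
e^{w(\gamma_U)}=e^{k\lambda_U},\qquad k\in j+\ZZ .
\]
Call such a resonance \emph{effective} if $|k|>j$. All resonances of a cusp are declared effective.

\begin{proposition}\label{prop:count}
Let $K\subset\Omega_\cU$ be compact and let $\beta\in H$. There is $c_1>0$ such that the following holds for large $n$ and $\re w_0\in\frac n2K$.
\begin{enumerate}[(a)]
\item If $\delta_{\cU,n}(w_0)\ge e^{-c_1n}$, then $\Delta_n(w_0)\ne0$.
\item Let $R\le1$, and suppose that $\delta_{\cU,n}\ge e^{-c_1n}$ on the boundary of the disc $\{w_0+z\beta:|z|\le R\}$. Then the number of zeros of $\Delta_n$ in the disc, with multiplicity, is the sum over $U\in\cU$ of the number of effective resonances of $U$ in the disc.
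\end{enumerate}
\end{proposition}

We cut each cusp along a horotorus in the interior of its piece, and obtain a compact manifold $\overline M$. From now on in this section, cusp pieces are truncated. We use absolute boundary conditions: $d_\eta$ has its maximal domain in $L^2$, and $D_\eta$ is self-adjoint.

\subsection{Cartan's formula}
Fix a piece $U$ and an invariant closed form $\eta$ on it, of class $w$. The group $\CC$ acts unitarily on forms by
\[
\mathcal R_\zeta\phi=\Sym^{n-1}(e^{-\zeta X})\,(e^{\zeta X})^*\phi ,
\]
and this action commutes with $d_\eta$. For $\lambda\in\Lambda_U$ we have $\mathcal R_\lambda=\epsilon_U(\lambda)^{n-1}$. So forms split orthogonally into \emph{modes} $\mu\in L_{U,n}$, on which $\mathcal R_\zeta=e^{\bar\mu\zeta-\mu\bar\zeta}$.

\begin{lemma}\label{lem:cartan}
If $\phi$ is in the domain of $D_\eta$ and is supported in $U$, then
\[
\operatorname{dist}(b_U(w),L_{U,n})\,\|\phi\|\le C\|D_\eta\phi\|,
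\]
where $C$ depends only on $U$.
\end{lemma}

\begin{proof}
Let $Y$ be the complex vector field induced by $\partial/\partial\bar\zeta$. Since $\Sym^{n-1}$ is holomorphic, $\partial_{\bar\zeta}\mathcal R_\zeta|_{\zeta=0}=d\iota_Y+\iota_Yd$. Also $\eta(Y)=b_U(w)$. On the mode $\mu$ we thus have $d_\eta\iota_Y+\iota_Yd_\eta=b_U(w)-\mu$, and
\[
(b_U(w)-\mu)\|\phi_\mu\|^2=(\iota_Y\phi_\mu,d_\eta^*\phi_\mu)+(\iota_Yd_\eta\phi_\mu,\phi_\mu).
\]
The field $Y$ is bounded on $U$, and $\|D_\eta\phi_\mu\|^2=\|d_\eta\phi_\mu\|^2+\|d_\eta^*\phi_\mu\|^2$. Sum over the modes.
\end{proof}

\subsection{The models}
Let $N_U$ be $\HH^3/\pi_1(U)$, truncated like $\overline M$ if $U$ is a cusp. It is the union of $U$ and a funnel. Let $r$ be the signed distance to $\partial U$. An invariant closed form on $U$ is $\eta^0+\varphi(r)\,dr$, where $\eta^0=a_U(w)\,d\zeta+b_U(w)\,d\bar\zeta$. The two terms are orthogonal, and both $|\eta^0|$ and $|\re\eta^0|$ decrease to $0$ along the funnel. We extend the form to $N_U$ by extending $\varphi$ with compact support. By Lemma~\ref{lem:W} and Rellich's lemma, $D_\eta$ is Fredholm on $N_U$. Its kernel is thus the cohomology of the $L^2$ complex.

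\begin{lemma}\label{lem:model}
If $w$ is not an effective resonance of $U$, the $L^2$-cohomology of $N_U$ vanishes. Otherwise it is one-dimensional in degrees $1$ and $2$, and zero in the other degrees. In that case the product with an invariant closed form $\xi$ of class $\beta$ maps $H^1$ onto $H^2$, provided that $b_U(\beta)\ne0$.
\end{lemma}

\begin{proof}
The forms $\eta$ and $\eta^0$ differ by the differential of a bounded function, so we may take $\eta=\eta^0$.

Suppose first that $U$ is a tube and $e^{w(\gamma_U)}=e^{k\lambda_U}$ with $|k|\le j$. Then $|\re\eta|<j$ off the axis, and Lemma~\ref{lem:W} shows that $D_\eta$ has no kernel. In all other cases for a tube, $e^w\otimes\rho_n(\gamma_U)$ does not have the eigenvalue $1$, so $(U,\partial U)$ is acyclic. Restriction to the funnel is then an isomorphism in $L^2$-cohomology. For a cusp, $N_U$ is itself a funnel. It therefore suffices to compute on a funnel, one mode at a time. The computation is of the kind made in \cite{Zu}.

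Use coordinates $(\zeta,t)\mapsto e^{\zeta X}c(t)$, $t\ge0$, where $c$ is an outgoing ray normal to the orbits. The metric is quasi-isometric to $dt^2+e^{2t}|d\zeta|^2$. Let $v_{-j},\dots,v_j\in\CC^n$ be weight vectors for the translation along $c$. They are orthogonal at $c(t)$, with $|v_m|=e^{-mt}$. The endpoint of $c$ is not fixed by $e^{\zeta X}$. Hence
\[
Xv_m\in c_mv_{m-1}+\langle v_m,v_{m+1}\rangle,\qquad c_m\ne0\ \text{ for }m>-j .
\]
A form in the mode $\mu$ is $e^{\bar\mu\zeta-\mu\bar\zeta}\Sym^{n-1}(e^{\zeta X})\big(\phi_0(t)+dt\wedge\phi_1(t)\big)$, where $\phi_0,\phi_1$ take values in $A=\CC^n\otimes\bigwedge(d\zeta,d\bar\zeta)$. The differential becomes $dt\wedge\partial_t+\partial_A$, with
\[
\partial_A=d\zeta\wedge(X+a_U(w)+\bar\mu)+(b_U(w)-\mu)\,d\bar\zeta\wedge .
\]
Give the product of $v_m$ and a $p$-form the weight $\nu=m+p-1$. The squared norm of a coefficient $f$ of weight $\nu$ is equivalent to $\int_0^\infty|f|^2e^{-2\nu t}dt$. As $\partial_A$ does not decrease weights, it is bounded, and the weights filter the complex.

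The graded piece of weight $\nu$ is $I_\nu\otimes\operatorname{gr}_\nu A$. Here $I_\nu$ is the complex $\partial_t\colon W^{1,2}\to L^2$ for the measure $e^{-2\nu t}dt$. It is acyclic for $\nu<0$, and for $\nu>0$ its cohomology consists of the constants. The differential of $\operatorname{gr}A$ is induced by $v_m\mapsto c_mv_{m-1}d\zeta$. Its cohomology has the basis
\[
v_{-j},\quad v_{-j}\,d\bar\zeta,\quad v_j\,d\zeta,\quad v_j\,d\bar\zeta\wedge d\zeta,
\]
of weights $-j-1$, $-j$, $j$, $j+1$. In particular $\operatorname{gr}_0A$ is acyclic. So the mode is quasi-isomorphic to the subcomplex spanned by the last two vectors, with constant coefficients. The differential of this subcomplex is multiplication by $b_U(w)-\mu$, and $\xi$ acts on it as multiplication by $b_U(\beta)$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}
The set $K$ lies in the convex hull of finitely many classes of $\Omega_\cU$. Take convex combinations of their representatives, and add imaginary forms that are invariant on the pieces. This represents $w_0+z\beta$, $|z|\le1$, by $\eta_z=\eta_0+z\xi$, with $\xi$ fixed, in such a way that
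\[
|\re\eta_z|\le j-\kappa_0n
\]
outside the pieces and on fixed collars of their boundaries inside them. Here $\kappa_0>0$ depends only on $K$, and $n$ is large. We extend these forms to $N=\bigsqcup N_U$ so that the same bound holds on the funnels. Write $D$ for $D_{\eta_z}$ on either $\overline M$ or $N$.

\subsubsection*{Localization}
Choose smooth cutoff functions $\sigma$ and $f$ that vary only in the collars, as follows. The function $\sigma$ is $0$ on the pieces minus the collars and is $1$ outside the pieces. The function $f$ is supported in the pieces, and $1-f$ is supported where $\sigma=1$. Put $\psi=(e^{c_0n\sigma}-1)/(e^{c_0n}-1)$, so that $|d\psi|\le Cc_0n(\psi+e^{-c_0n})$. For a small fixed $c_0>0$, Lemma~\ref{lem:W} applied to $\psi\phi$ gives
\begin{equation}\label{eq:agmon}
\|\psi\phi\|\le Cn^{-1}\|D\phi\|+Ce^{-c_0n}\|\phi\|.
\end{equation}
Lemma~\ref{lem:cartan} gives $\delta_{\cU,n}\|f\phi\|\le C(\|D\phi\|+\|\psi\phi\|)$, and we have $\|\phi\|\le\|f\phi\|+\|\psi\phi\|$. Hence, with $c_1=c_0/2$,
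\begin{equation}\label{eq:gap}
\|D\phi\|\ge C^{-1}e^{-c_1n}\|\phi\|\qquad\text{whenever }\delta_{\cU,n}\ge e^{-c_1n}.
\end{equation}
On $\overline M$ this proves (a).

\subsubsection*{Degrees}
A continuous family $P_z$ of Fredholm operators over a disc, invertible on the boundary, has a degree: its index in the relative $K$-group $\ZZ$ of the disc (see \cite{Se}). In finite dimension this is the winding number of $\det P_z$. It is additive and homotopy invariant, it changes sign under adjoints, and it vanishes for invertible families. Let $\deg_{\overline M}$ and $\deg_N$ be the degrees of $D$, acting from odd forms to even forms.

Each is a sum of local degrees, taken at the finitely many points $z_0$ where $D$ is not invertible. Near $z_0$, the eigenforms of $D^2$ with small eigenvalues form a continuous family $F_z$ of finite-dimensional subcomplexes that carry the cohomology. The local degree is the winding number of $\det(D\colon F_z^{\rm odd}\to F_z^{\rm even})$, which is that of the inverse torsion of $F_z$.

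On $\overline M$, integration is a continuous family of quasi-isomorphisms from $F_z$ to the cellular complex. The torsion of its mapping cone is continuous and nonzero near $z_0$. So the local degree is the order of vanishing of $\Delta_n$.

On $N_U$, by Lemma~\ref{lem:model}, $z_0$ is an effective resonance. We have $b_U(\beta)\ne0$, since there is no resonance on the boundary of the disc. Let $\phi$ generate $H^1$ at $z_0$. Then $d_{\eta_z}\phi=(z-z_0)\,\xi\wedge\phi$ and $d_{\eta_z}(\xi\wedge\phi)=0$. By Lemma~\ref{lem:model}, the spectral projection maps the subcomplex $\langle\phi,\xi\wedge\phi\rangle$ isomorphically onto $F_z$ at $z_0$, and hence near $z_0$. So the local degree is $1$. It remains to show that $\deg_{\overline M}=\deg_N$.

\subsubsection*{Excision}
For $0\le s\le1$ consider the self-adjoint Fredholm operator
\[
\mathbb D_s=\begin{pmatrix}D_{\overline M}&sf\\ sf&-D_N\end{pmatrix}
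\]
on $L^2(\overline M)\oplus L^2(N)$. It is odd if the grading on $N$ is reversed, and $\mathbb D_0$ has degree $\deg_{\overline M}-\deg_N$. For $\phi=(\phi_1,\phi_2)$, the cross term in $\|\mathbb D_s\phi\|^2$ is $2s\re(\phi_1,[D,f]\phi_2)$. It is at most $C\|\psi\phi\|^2$ in absolute value. By \eqref{eq:agmon},
\[
\|\mathbb D_s\phi\|^2\ge\tfrac12\|D\phi\|^2+s^2\|f\phi\|^2-Ce^{-2c_0n}\|\phi\|^2 .
\]
By \eqref{eq:gap}, every $\mathbb D_s$ is invertible on the boundary of the disc. By \eqref{eq:agmon} and the inequality $\|\phi\|\le\|f\phi\|+\|\psi\phi\|$, the operator $\mathbb D_1$ is invertible on the whole disc. Hence $\mathbb D_0$ has degree zero. \qed

\section{Asymptotic behavior of torsions}\label{sec:asym}

We now pass from the zeros of $\Delta_n$ to its values.

\subsection{The comparison function}
For a cusp $U$, let $A_U$ be the covolume of $\Lambda_U$. The lattice underlying $L_{U,n}$ has covolume $\pi^2/A_U$. Let $g_{U,n}$ be its Green function with poles on $L_{U,n}$. This is the periodic function of mean zero of the form
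\[
g_{U,n}(b)=\log|\vartheta(b)|-\frac{A_U}{2\pi}|b|^2,
\]
where $\vartheta$ is a theta function whose zeros are the points of $L_{U,n}$, all simple. Define
\begin{multline*}
\Psi_n(w)=\sum_{\text{cusps }U}\Big(g_{U,n}(b_U(w))+\frac{E_U(\re w)}{4\pi}\Big)\\
+\sum_{\text{tubes }U}\ \sum_\pm\ \sum_{k=j+1,j+2,\dots}\log\big|1-e^{\pm w(\gamma_U)-k\lambda_U}\big| .
\end{multline*}
This function is even and $2\pi iH_\ZZ$-periodic. For real $x$ we have $E_U(x)=4A_U|b_U(x)|^2$, and so
\[
\frac{E_U(x)}{4\pi}-\frac{A_U}{2\pi}|b_U(x+iy)|^2=\frac{E_U(x)-E_U(y)}{8\pi}+\frac1{4\pi}\int_{\CC/\Lambda_U}x\wedge y .
\]
The first term on the right is the real part of a holomorphic quadratic form. The integrals add up to zero over the cusps, by Stokes' theorem. Therefore $\Psi_n=\log|\Phi_n|$ for an entire function $\Phi_n$ of order at most two. Its divisor is the sum of the effective resonance hyperplanes of the pieces.

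\begin{theorem}\label{thm:fine}
Let $K\subset\Omega_\cU$ be compact. There are $c>0$ and real constants $C_{[n]}$, depending only on the parity of $n$, such that
\[
\log|\Delta_n(w)|=\frac{n^2}{4\pi}\vol(M)+C_{[n]}+\Psi_n(w)+O(e^{-cn})
\]
uniformly for $\re w\in\frac n2K$ and $\delta_{\cU,n}(w)\ge e^{-cn}$.
\end{theorem}

\begin{proof}
We may assume that $K$ is convex and symmetric. Choose compact neighborhoods $K'$ of $K$ and $K''$ of $K'$ in $\Omega_\cU$. Apply Proposition~\ref{prop:count} to $K''$ and to the elements $\beta$ of a basis of $H_\ZZ$. Put $\varepsilon=e^{-c_1n}$, $\delta=\delta_{\cU,n}$ and $G=\Delta_n/\Phi_n$. By periodicity of $|G|$, we have $G(w+2\pi i\beta)=e^{2\pi i\theta}G(w)$ for a real number $\theta=\theta(n,\beta)$. We first claim that, for some $c_2>0$,
\begin{equation}\label{eq:der}
\partial_\beta\log G(w)\in\theta+\ZZ+O(e^{-c_2n})\qquad\text{if }\re w\in\tfrac n2K',\ \delta(w)\ge\varepsilon^{1/4}.
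\end{equation}

On the line $w+z\beta$, both $\Delta_n$ and $\Phi_n$ have finite order and $2\pi i$-periodic modulus. By Hadamard's theorem, each is an exponential $e^{kz+k'}$ times a product over its zeros $z_\nu$ modulo $2\pi i$. The factor of $z_\nu$ is $1-e^{z-z_\nu}$ if $\re z_\nu\ge0$, and $1-e^{z_\nu-z}$ otherwise. Modulo $\ZZ$, it contributes $(1-e^{z_\nu})^{-1}$ to the logarithmic derivative at $0$.

For some $c_3>0$, the strip $|\re z|\le2c_3n$ lies above $\frac n2K''$. The resonances on the line form boundedly many translates of fixed lattices. So the points of the strip where $\delta<\varepsilon$ can be enclosed, periodically, in disjoint discs of radius $O(\varepsilon)$. These are at distance at least $\varepsilon^{1/4}/C$ from $2\pi i\ZZ$. By Proposition~\ref{prop:count}, $\Delta_n$ and $\Phi_n$ have equally many zeros in each disc, and no other zeros in the strip. Each of the $O(n)$ discs contributes $O(\varepsilon^{1/2})$ to $\partial_\beta\log G$ modulo $\ZZ$. The zeros with $|\re z|\ge c_3n$ contribute $O(ne^{-c_3n})$, because $\Delta_n$ has $O(n)$ zeros and $\Phi_n$ has boundedly many in each strip of width one. This proves \eqref{eq:der}.

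Next put $\tau=\varepsilon^{1/16}$. Let $w,w'$ have real parts in $\frac n2K$ and bounded imaginary parts, with $\delta\ge\tau$ at both points. On the disc $\{w+z(w'-w):|z|\le2\}$, only $O(n^2)$ of the affine functions $b_U-\mu$, $\mu\in L_{U,n}$, take a value of modulus less than $1$. Each of them has modulus at least $\tau^3/3$ outside the disc of radius $\tau^2$ about its zero, and that zero is at distance at least $\tau/Cn$ from $0$ and $1$. Follow $[0,1]$, making detours around these discs. We get a path from $w$ to $w'$ of length $O(n)$ along which \eqref{eq:der} applies.

By continuity, $\partial_\beta\log G$ varies by $O(e^{-c_2n})$ along such a path. It is an odd function, since $|G|$ is even. Taking $w'=-w$ shows that it is $O(e^{-c_2n})$ at $w$, and hence along all our paths. Integrating, we find $\log|G(w)|-\log|G(w')|=O(ne^{-c_2n})$.

Finally, no $b_U$ vanishes identically on $H$. So we can fix $w'\in iH$ with $\delta(w')>0$ for both parities of $n$. Up to an exponentially small error, $\Psi_n(w')$ depends only on the parity. Formula \eqref{eq:unit} at $w'$ finishes the proof.
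\end{proof}

\subsection{Proofs of the asymptotic formulas}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Let $\re w=\frac n2x$ and $\delta_{\cU,n}(w)\ge e^{-cn}$. The Green functions are $O(n)$, and $E_U(\re w)=\frac{n^2}4E_U(x)$. A tube with core $\gamma$ contributes
\[
\sum_{k>j}\Big(\frac n2|x(\gamma)|-k\ell(\gamma)\Big)_++O(n)=\frac{n^2}{8}\,\frac{(|x(\gamma)|-\ell(\gamma))_+^2}{\ell(\gamma)}+O(n).
\]
So the first formula follows from Theorem~\ref{thm:fine}. By Bernstein's inequality, $|\Delta_n(\frac n2x+iy)|$ is at least half of its maximum for $y$ in some ball of radius $1/Cn$. This ball contains a point where $\delta_{\cU,n}\ge1/C'n$. Hence the maximum of $\log|\Delta_n|$ on the torus is $n^2V(x)+O(n)$, and \eqref{eq:mahler} gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $y=\im w$ and $P(v)=\Delta_n(iy+v)$ for $v\in H_0\otimes\CC$. The function $\delta_n$ is constant on this affine subspace. By (a), $P$ has no zero with $\|\re v\|<j$, so the mean of $\log|P|$ over the torus with real part $x$ is affine in $x$ on that ball. By Lemma~\ref{lem:tame}(a) and Theorem~\ref{thm:tame}, this mean is $\frac{n^2}{4\pi}\vol(M)+O(n)$ for $\|x\|\le n/4$. Being affine, it satisfies the same estimate on the whole ball.

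If $\|\re v\|\le j-\frac12$, then each coordinate circle through $v$ lies in a zero-free annulus of fixed width. Since $P$ has degree $O(n)$, its logarithmic derivatives at $v$ are $O(n)$. So $\log|P(v)|$ differs from its mean by $O(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mahler}]
The functions $\mathrm m_n/n^2$ are convex, even and uniformly Lipschitz. The first assertion thus follows from the case $\|x\|<1$, where $x$ is tame and $V(x)=\vol(M)/4\pi$. In the other two cases there is $0<s<1$ such that $sx$ is tame and $V(sx)>\vol(M)/4\pi$. Indeed, take $s$ small if $\|x\|=\infty$, and $s$ slightly larger than $1/\|x\|$ otherwise, using Lemma~\ref{lem:tame}(b). We conclude since $\mathrm m_n(x)\ge\mathrm m_n(sx)$.
\end{proof}

\begin{remark}\label{rem:old}
Under the assumptions of \cite{BDHP}, and with their normalization, the estimate of Theorem~\ref{thm:main}(b) holds for $\|\re w\|\le\theta n/2$, $\theta<1$, with no condition on $\delta_n$. For even $n$, their assumptions bound $\delta_n$ from below on this set. For odd $n$, their polynomial is $\Delta_n$ divided by one factor $e^{w(m_U)}-1$ for each cusp, where $\alpha(m_U)$ generates the image of the peripheral group. Take a small disc of fixed size centered at $w$, in a generic direction, whose boundary stays away from the resonances. By Proposition~\ref{prop:count} these factors account for all zeros in the disc, and the mean value property applies. The case $\re w=0$ is \eqref{eq:old}.
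\end{remark}

\section{Optimality of the range}\label{sec:opt}

This section proves Theorem~\ref{thm:main}(c). Evaluation maps $\pi_1(M)$ onto a lattice in $H_0^*$. For a nonzero element $\sigma$ of this lattice, let $\ell_\sigma$ be the least length of a closed geodesic of class $\sigma$, and let $S_\sigma$ be the set of those of length $\ell_\sigma$.

\begin{lemma}\label{lem:few}
If $x\in H_0$ and $\|x\|=1$, there are classes $\sigma_i$ with
\[
\ell_{\sigma_i}\to\infty,\qquad x(\sigma_i)/\ell_{\sigma_i}\to1,\qquad \log\#S_{\sigma_i}=o(\ell_{\sigma_i}).
\]
\end{lemma}

\begin{proof}
Take the classes of closed geodesics $\gamma_i$ with $\ell(\gamma_i)\to\infty$ and $x(\gamma_i)/\ell(\gamma_i)\to1$. Since $x(\sigma_i)\le\ell_{\sigma_i}\le\ell(\gamma_i)$, the first two properties hold. All geodesics in the sets $S_\sigma$ lie in one compact set, because a deep excursion into a cusp can be shortened along a horotorus without changing the class in $H_0^*$.

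Choose one tangent vector on each geodesic of $S_{\sigma_i}$. For a small fixed $\varepsilon_0$, these vectors are $(\lceil\ell_{\sigma_i}\rceil+1,\varepsilon_0)$-separated for the time-one map $g_1$ of the geodesic flow, since closed geodesics that stay closer are homotopic. By Misiurewicz's proof of the variational principle \cite[Theorem~8.6]{Wa}, the equidistributed measures on their orbit segments accumulate on an invariant measure of entropy at least $\limsup\ell_{\sigma_i}^{-1}\log\#S_{\sigma_i}$.

Let $u$ be the potential \eqref{eq:pot}. The function $1-u(g_1v)+u(v)$ on the unit tangent bundle is continuous and nonnegative, and its averages along our geodesics tend to $0$. So the limit measure is carried by geodesics along which $u$ increases at unit speed. Its entropy is zero by Proposition~\ref{prop:entropy}.
\end{proof}

We use the following consequence of the Subspace Theorem, due to Evertse and to van der Poorten and Schlickewei. If $A_i$ and $\alpha_i$ are finitely many nonzero algebraic numbers and no ratio $\alpha_i/\alpha_{i'}$, $i\ne i'$, is a root of unity, then
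\begin{equation}\label{eq:subspace}
\lim_{k\to\infty}\frac1k\log\Big|\sum A_i\alpha_i^k\Big|=\log\max|\alpha_i| .
\end{equation}
A proof for algebraic integers with $\max|\alpha_i|>1$ is in the appendix of \cite{FH}. The general case follows on multiplying the $\alpha_i$ by an integer. Put $q_\gamma=z_\gamma^2$.

\begin{lemma}\label{lem:nocancel}
There are $\varepsilon,\ell_0>0$ with the following property. If $\ell_\sigma\ge\ell_0$ and $S\subset S_\sigma$ is nonempty with $\#S\le e^{\varepsilon\ell_\sigma}$, then
\[
\lim_{h\to\infty,\ h\in\ZZ}\ \frac1h\log\Big|\sum_{\gamma\in S}\frac1{m(\gamma)}\re\frac{q_\gamma^h}{1-q_\gamma}\Big|=-\ell_\sigma .
\]
\end{lemma}

\begin{proof}
The traces of $\rho$ lie in a number field, so the $q_\gamma$ are algebraic of bounded degree. Hence there is an integer $N$, depending only on $M$, such that every root of unity among the ratios of the $q_\gamma$ and $\bar q_\gamma$ has order dividing $N$. Each $m(\gamma)$ divides the divisibility of $\sigma$, which is $O(\ell_\sigma)$. After multiplication by an integer, the sum becomes $\sum m_qq^h/(1-q)$, with $|q|=e^{-\ell_\sigma}$ and positive integers $m_q$ of sum $m\le C\ell_\sigma e^{\varepsilon\ell_\sigma}$.

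Fix $h_0$ and let $h=Nk+h_0$. The terms $\xi q$ with $\xi^N=1$ contribute
\[
(q^N)^k\,q^{h_0}\sum_{i\ge0}a_iq^i,\qquad a_i=\sum_\xi m_{\xi q}\,\xi^{h_0+i}.
\]
We have $a_i>0$ when $N$ divides $h_0+i$. The $a_i$ are algebraic integers of degree at most $N$, and all their conjugates are bounded by $m$. So the first nonzero $a_i$ has modulus at least $m^{1-N}$. The later terms, divided by $q^i$, add up to at most $m|q|/(1-|q|)$ in modulus. This is smaller than $m^{1-N}$ if $\varepsilon=1/2N$ and $\ell_\sigma$ is large. Thus the coefficient of $(q^N)^k$ is a nonzero algebraic number, and \eqref{eq:subspace} applies for each $h_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $n=2h-1$ be odd. Choose $c>0$ so that $\mathcal O=\{y\in H:\delta_n(iy)>c\}$ is nonempty. This set is open, symmetric, independent of $n$, and invariant under translation by $H_0$. Lemma~\ref{lem:few}, applied to $x/\|x\|$, provides a class $\sigma$ with $x(\sigma)>\ell_\sigma$ such that Lemma~\ref{lem:nocancel} applies to every nonempty subset of $S_\sigma$.

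Suppose that, for infinitely many odd $n$, $\Delta_n$ has no zero in $[0,n/2]x+i\mathcal O$. By evenness it has none in $[-n/2,n/2]x+i\mathcal O$. For $y\in\mathcal O$ and $|s|\le n/2$, put
\[
F(s)=\int\log|\Delta_n(sx+iy+iv)|\,e^{-iv(\sigma)}\,dv,
\]
where $dv$ is the probability Haar measure on $H_0/2\pi(H_0\cap H_\ZZ)$. As $\log|\Delta_n|$ is harmonic in the complex direction $x$, we have $F''=x(\sigma)^2F$. By \eqref{eq:mahler}, $F(\pm n/2)=O(n)$. Therefore
\[
F(0)=\frac{F(n/2)+F(-n/2)}{2\cosh(nx(\sigma)/2)}=O\big(ne^{-hx(\sigma)}\big),
\]
uniformly in $y$.

On the other hand, comparing \eqref{eq:unit} with Theorem~\ref{thm:fine} for a system without tubes, and letting $n\to\infty$, shows that $C_{[n]}(iy+iv)$ does not depend on $v$. So \eqref{eq:unit} gives
\[
F(0)=-\sum_{\gamma\text{ of class }\sigma}\frac{e^{iy(\gamma)}}{m(\gamma)}\re\frac{q_\gamma^h}{1-q_\gamma}.
\]
The length spectrum is discrete and has exponential growth. Hence the geodesics outside $S_\sigma$ contribute $O(e^{-h\ell'})$ for some $\ell'>\ell_\sigma$. It follows that the sum over $S_\sigma$ is $O(e^{-h\ell''})$ for some $\ell''>\ell_\sigma$, uniformly on $\mathcal O$.

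That sum is a trigonometric polynomial in $y$ with a fixed finite set of frequencies, and $\mathcal O$ is open. So each of its coefficients is $O(e^{-h\ell''})$. These coefficients are sums of the kind in Lemma~\ref{lem:nocancel}, which is a contradiction.
\end{proof}

\appendix
\section{Entropy of maximally stretched geodesics}\label{app}

This appendix proves the statement used in Lemma~\ref{lem:few}. Bochi and Rams \cite{BR} obtained a related result for Lyapunov-optimizing measures of certain real $2\times2$ cocycles.

\begin{proposition}\label{prop:entropy}
Let $u$ be a $1$-Lipschitz potential. Let $Z$ be a compact invariant subset of the unit tangent bundle of $M$, along whose orbits $u$ increases at unit speed. Then the geodesic flow on $Z$ has zero topological entropy.
\end{proposition}

\begin{proof}
Suppose that the entropy $\mathfrak h$ is positive. Cover $Z$ by finitely many small flow boxes. Lift each box to the upper half-space so that the backward and forward endpoints of its geodesics lie in two disjoint discs of $\CC$. Let $S\subset\CC^2$ be the set of pairs of endpoints $(a,b)$ of the orbits of $Z$ through a box, with projections $S_-$ and $S_+$.

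Two such orbits stay close during $[0,T]$, respectively $[-T,0]$, when their forward, respectively backward, endpoints are within $O(e^{-T})$, and conversely. Count squares of a grid of side $e^{-T}$. For a suitable box and a sequence $T\to\infty$, we get:
\begin{enumerate}[(i)]
\item $S$ meets at least $e^{2\mathfrak hT-o(T)}$ products of two squares;
\item $S_\pm$ meets at most $e^{\mathfrak hT+o(T)}$ squares;
\item the part of $S_\pm$ in any disc of radius $e^{-T/5}$ meets at most $e^{4\mathfrak hT/5+o(T)}$ squares.
\end{enumerate}
For (iii), note that the orbits concerned stay close for time $T/5$.

Choose a point of $S_\pm$ in each square that meets it, and join two points when the product of their squares meets $S$. By (i), (ii) and H\"older's inequality, this bipartite graph has at least $e^{6\mathfrak hT-o(T)}$ sextuples $(a_1,a_2,a_3,b_1,b_2,b_3)$ in which every $a_i$ is joined to every $b_k$. By (ii) and (iii), at most $e^{29\mathfrak hT/5+o(T)}$ of them have two points within $e^{-T/5}$ of each other. So there is one whose points are mutually $e^{-T/5}$-separated.

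Let $B_a(z,t)=\log((|z-a|^2+t^2)/t)$ be the Busemann function, and put
\[
\varphi(a)=\sup(u-B_a),\qquad\psi(b)=\sup(-u-B_b).
\]
For $(a,b)\in S$, both suprema are attained at every point of the geodesic from $a$ to $b$, because $u$ is $1$-Lipschitz and increases at unit speed along it. In particular they are attained in a fixed compact set, so $\varphi$ and $\psi$ are Lipschitz on $S_-$ and $S_+$. On that geodesic $B_a+B_b=2\log|a-b|$. Hence $|a-b|^2=e^{-\varphi(a)}e^{-\psi(b)}$ on $S$. For our sextuple, the $3\times3$ matrix $(|a_i-b_k|^2)$ is thus within $O(e^{-T})$ of a matrix of rank one.

This matrix equals $PQW^{t}$, where $P$ has rows $(1,a_i,\bar a_i,|a_i|^2)$, $W$ is formed in the same way from the $b_k$, and $Q$ is a signed permutation matrix. Interpolation by the functions $(z-a_2)(\bar z-\bar a_3)$ and their cyclic analogues gives a right inverse of $P$ of norm $O(e^{2T/5})$, and similarly for $W$. The three-dimensional subspaces $\operatorname{im}(QW^t)$ and $(\ker P)^\perp$ of $\CC^4$ meet in dimension at least two. So the second singular value of $PQW^t$ is at least $e^{-4T/5}/C$. For large $T$ this contradicts the previous paragraph.
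\end{proof}

\end{document}
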